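# A short proof of Poissonian tails for the nonhomogeneous smoothing transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Alsmeyer–Dyszewski asymptotics $\log P(W>x)\sim-(\gamma/c)\,x\log x$ for the canonical solution of $W\overset{d}{=}C+\sum_kT_kW^{(k)}$. The upper bound uses one explicit test function, and the lower bound uses a one-step inequality. As printed, the theorem can fail when the number of weights is unbounded, even for $C=\pm1$. We therefore add one condition. It is automatic when the number of weights is bounded, and it is necessary and sufficient when $C$ has finite variance. We also give a short proof of the companion description of the domain of the moment generating function.

## 1. Introduction

### Setting

Let $(C,T_1,T_2,\dots)$ be real random variables with $EC=0$, $P(C\neq0)>0$ and $|T_k|\le1$. The number $N$ of nonzero weights $T_k$ is a.s. finite. Put $\Sigma_r=\sum_k|T_k|^r$. We assume that, for some $p\in[1,2]$ and some constant $S$,
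$$E|C|^p<\infty,\qquad E\Sigma_p<1,\qquad \Sigma_p\le S\ \text{ a.s.}\tag{H}$$
The first two conditions yield the *canonical solution* $W$, constructed in Section 2, of
$$W\overset{d}{=}C+\sum_kT_kW^{(k)}.\tag{1}$$
Here the $W^{(k)}$ are independent copies of $W$, independent of $(C,T_1,T_2,\dots)$. Write
$$\varphi(s)=Ee^{sC},\qquad \Psi(s)=Ee^{sW},\qquad \ell(x)=\frac{\log P(W>x)}{x\log x},\qquad \Delta=1-T_1 .$$
For the tail theorem we also assume that, for some $q\ge1$ and $\gamma>0$,
$$T_1\ge T_2\ge\dots\ge0,\quad \Sigma_q\le1,\quad c:=\operatorname{ess\,sup}C<\infty,\quad P(\Delta\le\delta)=O(\delta^\gamma)\ \text{ as }\delta\downarrow0.\tag{P}$$

### Previous results

For $N=1$ with $C$ and $T_1$ independent, Poissonian tails go back to Goldie and Grübel [7] and to Hitczenko and Wesołowski [8]. See [9, 11] for later refinements. For the Quicksort equation, Rösler [12] proved that $\Psi$ is finite, Fill and Janson [6] proved the upper bound, and Janson [10] proved the matching lower bound. Fill and Hung [5] sharpened the upper bound.

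The general result is Theorem 4.1 of Alsmeyer and Dyszewski [1], and theirs is the only general proof I know. All references to [1] are to its arXiv version; I have not seen the journal text.

That theorem assumes (P), with a matching lower bound on $P(\Delta\le\delta)$, and (H), with $\Sigma_2$ bounded in place of $\Sigma_p$. It asserts that
$$\limsup_{x\to\infty}\ell(x)\le-\gamma/c.\tag{2}$$
It also asserts that $\ell(x)\to-\gamma/c$ if $P(\Delta<\delta\mid C>y)\asymp\delta^\gamma$ for every $y\in(0,c)$.

As printed, this is false (Example 1 below). Many tiny weights can together contribute a Gaussian term, which the condition $\Sigma_q\le1$ does not control when $q>2$. In the proof in [1], this contribution is lost when $\zeta\theta^2\Sigma_2$ becomes $\zeta\Sigma_2$ from one display to the next.

### The theorem

Put $R=\sum_{k\ge2}T_k^p$. Let $A_0=EC^2/(2(1-E\Sigma_2))$ if $p=2$, and $A_0=0$ if $p<2$. Define
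$$G(\theta;A,b)=E\big[\exp(\theta C+A\theta^pR);\ \Delta\le e^{-b\theta}\big].$$
The missing condition involves only the law of $(C,T_1,T_2,\dots)$:
$$\text{for each }b>c/\gamma\text{ there is }A>A_0\text{ such that }G(\theta;A,b)\to0\text{ as }\theta\to\infty.\tag{D}$$

**Theorem 1.** *Assume* (H) *and* (P).

**(a)** *Condition* (D) *implies* (2). *It holds automatically if $N$ is bounded or if $q\le p$.*

**(b)** *If $\liminf_{\delta\downarrow0}\delta^{-\gamma}P(\Delta\le\delta,\,C>y)>0$ for every $y\in(0,c)$, then $\liminf_{x\to\infty}\ell(x)\ge-\gamma/c$.*

**(c)** *If $p=2$, then* (2) *implies* (D).

Left tails follow on replacing $C$ by $-C$.

**Scope.** If $EC^2<\infty$, the hypotheses of [1] imply (H) with $p=2$. Theorem 1 then proves the assertions of [1, Theorem 4.1] *in every case in which they are true*. This covers the whole setting of the proof in [1]. The text there takes $C$ bounded, and the proof needs $\log\Psi(\theta)=O(\theta^2)$ as $\theta\downarrow0$, which forces $EC^2<\infty$.

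The displayed statement in [1] also allows infinite variance. Theorem 1 covers this case under (H) and (D), hence with no extra assumption when $N$ is bounded. If $\Sigma_p$ is unbounded, the statement can fail in a second way (Example 2), and I make no positive claim there.

### What is simpler

The upper bound in [1] first needs the finiteness of $\Psi$. This comes from their Theorem 3.4, which rests on their Theorem 3.2 and Lemmas 6.2–6.3. They then glue $\Psi$ to an explicit function and verify a supersolution inequality with several interdependent parameters. Their lower bound uses a stopping line in the weighted tree.

Here a single explicit supersolution works on the whole half-line, so the finiteness of $\Psi$ is a conclusion. The one-line inequality (6) replaces the separate estimates of the exponential terms for the large and the small weights. The lower bound needs no stopping line and no control of $N$.

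Sections 2 and 3 contain the entire proof of (a) and (b). Section 4 justifies the correction. Section 5, which Theorem 1 does not use, treats the other main results of [1].

Supersolutions appear in [1, 6, 7, 12]. The quadratic one near zero goes back to Rösler [12], and the function $\theta^qe^{b\theta}$ appears in [1]. Lemma 3 adapts Janson's iteration for Quicksort [10].

## 2. Preliminaries

Attach independent copies of $(C,T_1,T_2,\dots)$ to the vertices $v$ of the tree $\bigcup_{n\ge0}\mathbb N^n$. Let $L(v)$ be the product of the weights along the path to $v$, and put $W_n=\sum_{|v|<n}L(v)C(v)$. This is a martingale.

The von Bahr–Esseen inequality states that $E|\sum X_i|^p\le2\sum E|X_i|^p$ for independent centred $X_i$ and $1\le p\le2$. Applied conditionally on the $L(v)$ with $|v|=n$, it gives
$$E|W_{n+1}-W_n|^p\le2\,E|C|^p\,(E\Sigma_p)^n.$$
So $W_n$ converges a.s. and in $L^p$. Its limit is, by definition, $W$, and it satisfies (1). Each $W_n$ is a conditional expectation of $W$, and $W_1\overset d=C$. Hence $EW=0$ and $P(W>0)>0$.

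The functions $\Psi_n(s)=Ee^{sW_n}$, possibly infinite, satisfy $\Psi_0=1$, $\Psi_1=\varphi$ and
$$\Psi_{n+1}(s)=E\Big[e^{sC}\prod_k\Psi_n(T_ks)\Big],\qquad \Psi(s)=E\Big[e^{sC}\prod_k\Psi(T_ks)\Big].\tag{3}$$
By Jensen's inequality and Fatou's lemma,
$$1\le\Psi_n\le\Psi\le\liminf_j\Psi_j.\tag{4}$$

**Comparison principle.** Let $I\ni0$ be an interval with $T_kI\subset I$ a.s. for all $k$. Let $f:I\to[0,\infty)$ be continuous with $f(0)=0$. If
$$J_f(s):=E\exp\Big(sC+\sum_kf(T_ks)-f(s)\Big)\le1\qquad(s\in I),$$
then $\Psi\le e^f$ on $I$. Indeed, $\Psi_n\le e^f$ by induction from (3), and (4) applies.

**Lemma 2.** *Let $I$ be such an interval, compact and with $\varphi$ finite on $I$. Let $A>A_0$. For all $s\in I$ close enough to $0$,*
$$E\exp\big(sC+A|s|^p(\Sigma_p-1)\big)\le1\qquad\text{and}\qquad\Psi(s)\le e^{A|s|^p}.\tag{5}$$

*Proof.* For the first inequality, by symmetry we may take $0<s\le\theta/2$, where $\theta\in I$ is fixed. Since $EC=0$, the expectation minus $1$, divided by $s^p$, equals
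$$E\,\frac{e^{sC}-1-sC}{s^p}+E\Big[e^{sC}\,\frac{e^{As^p(\Sigma_p-1)}-1}{s^p}\Big].$$
We have $0\le e^x-1-x\le|x|^pe^{x^+}$ and $\Sigma_p\le S$. So both integrands are dominated by a constant times the integrable variable $(1+|C|^p)e^{\theta C^+/2}$. The limit as $s\downarrow0$ is therefore $(A_0-A)(1-E\Sigma_p)<0$.

The second inequality follows by comparison with $f(s)=A|s|^p$ on $\varepsilon I$, for small $\varepsilon>0$. ∎

## 3. Proof of the tail asymptotics

### The upper bound

Fix $b>c/\gamma$ and take $A$ from (D). Put $h(\theta)=\theta^{q+2}e^{b\theta}$ for $\theta\ge0$. Since $\Sigma_{q+2}\le T_1^2\Sigma_q\le T_1$,
$$\sum_kh(T_k\theta)\le(1-\Delta)\,h(\theta).\tag{6}$$
Hence the function $f(\theta)=A\theta^p+Mh(\theta)$, with $M\ge1$, satisfies
$$J_f(\theta)\le E\exp\big(\theta C+A\theta^p(\Sigma_p-1)-M\Delta h(\theta)\big).$$
We show that $J_f\le1$ on $[0,\infty)$ when $M$ is large.

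- **Small $\theta$.** By Lemma 2, $J_f\le1$ on some interval $[0,\theta_0]$, with $\theta_0>0$ independent of $M$.

- **Large $\theta$.** Split the expectation according to whether $\Delta\le e^{-b\theta}$. Since $\Sigma_p-1\le R\le S$,
$$J_f(\theta)\le G(\theta;A,b)+\exp\big(c\theta+AS\theta^p-\theta^{q+2}\big)\longrightarrow0.$$
So $J_f\le1$ on some interval $[\theta_1,\infty)$, with $\theta_1>\theta_0$ independent of $M$.

- **Intermediate $\theta$.** On $[\theta_0,\theta_1]$ we have $J_f\le e^{c\theta_1+AS\theta_1^p}\,Ee^{-M\Delta h(\theta_0)}$. This is at most $1$ for large $M$, because $\Delta>0$ a.s.

By comparison, $\log\Psi\le f$. Since $b>c/\gamma$ was arbitrary, the polynomial factor can be absorbed:
$$\log\Psi(\theta)=O(e^{b\theta})\quad\text{as }\theta\to\infty,\text{ for every }b>c/\gamma.\tag{7}$$
Markov's inequality with $\theta=b^{-1}\log x$ gives $\log P(W>x)\le-b^{-1}x\log x+O(x)$. This proves (2).

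To check (D) in the two cases named in (a), note that
$$\sum_{k\ge2}T_k^q\le1-T_1^q\le q\Delta.\tag{8}$$
Thus $R\le q\Delta$ if $q\le p$, and always $R\le N(q\Delta)^{p/q}$. In either case, for large $\theta$ we have $\theta^pR\le1$ on $\{\Delta\le e^{-b\theta}\}$. Hence $G(\theta;A,b)=O(e^{(c-b\gamma)\theta})\to0$. This proves (a). ∎

### The lower bound

Write (1) as $W\overset d=T_1W^{(1)}+C+Z$, where $Z=\sum_{k\ge2}T_kW^{(k)}$.

**Lemma 3.** *Suppose that $y,d>0$ and that $P(\Delta\le\delta,\ C+Z>y)\ge d\delta^\gamma$ for all small $\delta$. Then $\liminf_{x\to\infty}\ell(x)\ge-\gamma/y$.*

*Proof.* Fix $\varepsilon\in(0,y)$, let $x$ be large, and let $0\le z\le x$. If $W^{(1)}>z$, $\Delta\le\varepsilon/x$ and $C+Z>y$, then $T_1W^{(1)}+C+Z>z+y-\varepsilon$. Since $W^{(1)}$ is independent of $(\Delta,C,Z)$,
$$P(W>z+y-\varepsilon)\ge d(\varepsilon/x)^\gamma\,P(W>z).$$
Iterating from $z=0$ gives
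$$P(W>x)\ge\big(d(\varepsilon/x)^\gamma\big)^{\lceil x/(y-\varepsilon)\rceil}P(W>0).$$
Take logarithms, divide by $x\log x$, and let $x\to\infty$ and then $\varepsilon\downarrow0$. ∎

Now fix $0<\varepsilon<y<c$, and choose $s>0$ such that (5) holds on $[0,s]$. Let $E'$ and $P'$ denote conditioning on $(C,T_1,T_2,\dots)$. The variable $X=s(Z+\varepsilon)$ satisfies
$$E'X=s\varepsilon,\qquad E'e^X\le K:=e^{s\varepsilon+ASs^p}.$$
By Cauchy–Schwarz and the inequality $(x^+)^2\le e^x$,
$$(s\varepsilon)^2\le(E'X^+)^2\le K\,P'(Z>-\varepsilon).$$
Consequently
$$P(\Delta\le\delta,\ C+Z>y-\varepsilon)\ge\frac{(s\varepsilon)^2}{K}\,P(\Delta\le\delta,\ C>y).$$
Lemma 3 gives $\liminf\ell(x)\ge-\gamma/(y-\varepsilon)$. Letting $\varepsilon\downarrow0$ and $y\uparrow c$ proves (b). ∎

## 4. Why the correction is needed

**Example 1 (condition (D) cannot be dropped).** Let $U$ be uniform on $(\frac12,1)$, and let $C$ be an independent fair sign. Put
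$$m=\Big\lceil\frac1{1-U}\Big\rceil,\qquad T_1=U,\qquad T_2=\dots=T_{m+1}=\frac1{2\sqrt m},$$
with all other weights zero. Then
$$\Sigma_2=U^2+\tfrac14,\qquad E\Sigma_2=\tfrac56,\qquad \Sigma_4=U^4+\tfrac1{16m}\le1,\qquad P(\Delta\le\delta)=2\delta\quad(\delta\le\tfrac12).$$
All hypotheses of [1, Theorem 4.1] hold, with $p=2$, $q=4$ and $c=\gamma=1$. That theorem predicts $\ell(x)\to-1$.

However, given $U$, the variable $Z$ is $1/(2\sqrt m)$ times a sum of $m$ independent copies of $W$. These are centred with finite positive variance. By the central limit theorem, for every $y>0$ there is $d>0$ such that $P(Z>y+1\mid U)\ge d$ whenever $\Delta$ is small enough. Lemma 3 therefore applies with every $y>0$, and so $\ell(x)\to0$.

**Example 2 (with infinite variance, bounding $\Sigma_2$ is not enough).** Let $U,V,m$ be independent, with $U$ as above, $V$ uniform on $(0,1)$, and $P(m=j)=1/(j(j+1))$ for $j\ge1$. Put
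$$C=3-V^{-2/3},\qquad T_1=U,\qquad T_2=\dots=T_{m+1}=\frac{1-U}{2\sqrt m}.$$
Then $EC=0$, $C\le2$ and $\Sigma_2\le1$. Also $E\Sigma_1=\frac34+\frac18E\sqrt m<1$, because $E\sqrt m<\sum_j(2/\sqrt j-2/\sqrt{j+1})=2$. The printed hypotheses thus hold with $p=1$ and $q=2$.

For $s>0$,
$$\varphi(s)-1=E(e^{sC}-1-sC)\ge P(sC\le-2)=(3+2/s)^{-3/2}.$$
Fix $\theta>0$. For $U\le\frac34$ and large $m$, it follows that $\varphi(T_2\theta)^m\ge\exp(\kappa m^{1/4})$ with some $\kappa>0$. This has infinite expectation, so $\Psi(\theta)\ge\Psi_2(\theta)=\infty$. In particular, (2) fails.

**Proof of Theorem 1(c).** Assume (2) and put $\Lambda=\log\Psi$.

*Step 1: (7) holds.* Let $b>c/\gamma$ and $x_\theta=e^{b(\theta+1)}$. For large $\theta$, (2) gives $P(W>x)\le e^{-(\theta+1)x}$ for all $x\ge x_\theta$. Hence
$$\Psi(\theta)\le e^{\theta x_\theta}+\int_{x_\theta}^\infty\theta e^{\theta x}P(W>x)\,dx\le e^{\theta x_\theta}+\theta .$$
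Since $b>c/\gamma$ is arbitrary, (7) follows.

*Step 2: if $b>c/\gamma$ and $0<A<A_0$, then $G(\theta;A,b)\le e$ for large $\theta$.* Equation (1) gives $EW^2=EC^2+E\Sigma_2\,EW^2$, so $EW^2=2A_0$. Fatou's lemma applied to $(e^{sW}-1-sW)/s^2$ then shows that $\Lambda(s)\ge As^2$ for small $s\ge0$.

Work on the event $\{\Delta\le e^{-b\theta}\}$, with $\theta$ large. By (8), the numbers $T_k\theta$ with $k\ge2$ are uniformly small, so
$$\sum_{k\ge2}\Lambda(T_k\theta)\ge A\theta^2R.$$
By the convexity of $\Lambda\ge0$, and by (7) with an exponent smaller than $b$,
$$\Lambda(\theta)-\Lambda(T_1\theta)\le\Delta\theta\,\Lambda(\theta+1)\le1.$$
Inserting both bounds into (3) gives $\Psi(\theta)\ge e^{-1}\Psi(\theta)\,G(\theta;A,b)$.

*Step 3: (D) holds.* Given $b>c/\gamma$, choose $r>1$ with $b/r>c/\gamma$, and then $A\in(A_0,rA_0)$. By Hölder's inequality and Step 2,
$$G(\theta;A,b)\le G(r\theta;A/r,b/r)^{1/r}\;P(\Delta\le e^{-b\theta})^{1-1/r}\longrightarrow0.\qquad∎$$

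## 5. The domain of the moment generating function

Theorems 3.4 and 3.5 of [1] describe where $\Psi$ is finite; for $N=1$ see also [2, 3, 4]. We prove both at once. Jensen's inequality $\Psi_n(ts)\le\Psi_n(s)^t$ replaces the piecewise supersolutions of [1, Lemmas 6.2–6.3]. The induction over scales has a precedent for $N=1$ in [3].

We drop (P), allow weights of either sign, and put $\beta=\operatorname{ess\,sup}\max_kT_k^-\in[0,1]$. We assume (H) and the following two conditions.

- For some $\rho\in(0,1)$, a.s. at most one weight lies outside $[-\rho\beta,\rho]$. Call this weight $\tau$, and put $\tau=0$ if there is none.
- If $\tau\neq0$ and $\tau\in\{1,-\beta\}$, then $N=1$, a.s.

Let $a(s)=E[e^{sC};\tau=1]$ and $\bar a(s)=E[e^{sC};\tau=-\beta]$.

**Theorem 4.** *The values $\Psi(\theta)$ and $\Psi(-\beta\theta)$ are both finite if and only if*

1. *$\varphi(s)<\infty$ and $a(s)<1$ for $s=\theta$ and $s=-\beta\theta$; and*
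2. *when $\beta=1$, also $\bar a(\theta)\,\bar a(-\theta)<(1-a(\theta))(1-a(-\theta))$.*

*Moreover, $\Psi(\theta)<\infty$ implies $\Psi(-\beta\theta)<\infty$ if $\beta=0$, or if $P(\tau=-\beta)>0$, or if $\theta$ is interior to $\{\Psi<\infty\}$.*

*Proof. Necessity.* We have $\varphi\le\Psi$. Also $P(|\tau|<1)>0$, because $E\Sigma_p<1$. So if $\Psi(s)<\infty$, then (3) and (4) give
$$\Psi(s)\ge E[e^{sC}\Psi(\tau s)]>a(s)\Psi(s)+E[e^{sC}\Psi(-s);\tau=-1].$$
This proves condition 1. When $\beta=1$, multiplying the inequalities $(1-a(s))\Psi(s)>\bar a(s)\Psi(-s)$ for $s=\pm\theta$ proves condition 2.

The display also shows that $\Psi(\tau s)<\infty$ a.s. Now $\{\Psi<\infty\}$ is an interval containing $0$, and $\operatorname{ess\,inf}\tau=-\beta$ when $\beta>0$. The last assertion of the theorem follows by taking $s=\theta$, or $s=r\theta$ with $r>1$ close to $1$ in the interior case.

*Sufficiency.* Let $\theta\ne0$. Let $I$ be the closed interval with endpoints $\theta$ and $-\beta\theta$, and let $F$ be the set of its nonzero endpoints. All weights map $I$ into $I$, and those in $[-\rho\beta,\rho]$ map $I$ into $\rho I$.

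There is a function $u$, positive on $F$ and zero elsewhere, such that
$$E[e^{sC}u(\tau s)]<u(s)\qquad(s\in F).\tag{9}$$
To see this, take $u(\theta)=1$. If $\beta=0$, then (9) says $a(\theta)<1$. If $\beta>0$ and $\eta=u(-\beta\theta)$, it says
$$a(\theta)+\eta\,\bar a(\theta)<1,\qquad \eta\,a(-\beta\theta)+\mathbf 1_{\{\beta=1\}}\bar a(-\theta)<\eta.$$
Conditions 1 and 2 provide such an $\eta>0$.

By Jensen's inequality, (9) passes from $\theta$ to $\rho\theta$, with $u(\cdot/\rho)^\rho$ in place of $u$. By Lemma 2, $\Psi$ is finite on $\rho^jI$ for large $j$. By downward induction on $j$, it therefore suffices to prove that $\Psi$ is finite on $I$ when it is finite on $\rho I$.

In that case, convexity and Lemma 2 give $\log\Psi(s)\le K|s|^p$ on $\rho I$ for some $K$. For $s\in F$, let $Y_s$ be the product of $\Psi(T_ks)$ over the weights in $[-\rho\beta,\rho]$. Then $Y_s\le e^{KS|s|^p}$. Moreover $Y_s=1$ when $\tau s\in F$, because $\tau$ is then the only nonzero weight.

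For $M\ge1$ define $u_M$ on $I$ by
$$u_M(tz)=M^{t-1}u(z)^t\qquad(z\in F,\ 0\le t\le1).$$
As $M\to\infty$, $u_M\to u$ pointwise and boundedly. By (9) and dominated convergence, we can fix $M$ such that
$$Mu(s)\ge1\qquad\text{and}\qquad E[e^{sC}Y_s\,u_M(\tau s)]\le u(s)\qquad(s\in F).$$
Suppose that $\Psi_n\le Mu$ on $F$, which is true for $n=0$. Then $\Psi_n(tz)\le\Psi_n(z)^t\le Mu_M(tz)$. Hence, by (3) and (4),
$$\Psi_{n+1}(s)\le M\,E[e^{sC}Y_s\,u_M(\tau s)]\le Mu(s)\qquad(s\in F).$$
Thus $\Psi\le Mu$ on $F$, and $\Psi$ is finite on $I$ by convexity. ∎

**Remark.** Theorem 4 gives Theorem 3.4 of [1] when $\beta=0$ and Theorem 3.5 when $\beta>0$, with three differences from the printed statements.

- We bound $\Sigma_p$ instead of $\Sigma_2$. This matters only when $EC^2=\infty$, and Example 2 shows that Theorem 3.4 can then fail.
- The necessary inequalities $a(\pm\theta)<1$ are left unstated in Theorem 3.5(b).
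- The condition of at most one extreme weight is announced and used in [1], but the displayed hypotheses of Theorem 3.5 do not enforce it when $N=2$. It is needed. Take $T_1=T_2=-V$, with $V$ uniform on $(0,1)$, and let $C$ be an independent fair sign. If $\Psi$ were everywhere finite, then $H(\theta)=\int_0^\theta\Psi(s)^2\,ds$ would satisfy $H'=(\theta^{-1}\cosh\theta)^2H^2\ge H^2>0$ on $(0,\infty)$, which is impossible.
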